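\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\hh}{\mathbf h}
\newcommand{\md}{\mathrm{md}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{On the Lee--Yang measure of the Ising and monomer--dimer models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the limiting distribution of the Lee--Yang zeros of the ferromagnetic
Ising model and of the monomer--dimer model. We disprove the conjecture that
the free energy of the square lattice Ising model in a field is a positive
superposition of free energies of Ising chains: it fails at all sufficiently
high temperatures. We then bound the modulus of continuity of the Lee--Yang
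measure of a transitive graph in terms of its volume growth. On $\Z^d$ this
gives H\"older continuity with exponent $d/(d+1)$, for both models and at every
temperature. Whether the measure has a density remains open.
\end{abstract}

\maketitle

\section{Model and Statement of Results}

The subject of this paper is the distribution of the zeros of the Ising
partition function in the thermodynamic limit. The monomer--dimer model
describes these zeros at high temperature, and we treat the two models side by
side.

We begin with notation. We write $\C_+:=\{h\in\C:\re h>0\}$ and
$t_+:=\max\{t,0\}$. Let $G=(V,E)$ be an infinite, connected, locally finite,
vertex-transitive graph with a fixed vertex $o$. The graph distance from $o$ to
$x$ is $|x|$, and $v(r)$ is the number of vertices with $|x|\le r$.

For a finite set $\Lambda\subset V$, let $E_\Lambda$ be the set of edges with
both ends in $\Lambda$. Given $\beta>0$ and $\hh=(h_x)\in\C^\Lambda$, the Ising
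partition function is
\begin{equation}\label{def:ising}
Z_\Lambda(\hh):=\sum_{\sigma\in\{\pm1\}^\Lambda}
\exp\Big(\beta\sum_{xy\in E_\Lambda}\sigma_x\sigma_y
+\sum_{x\in\Lambda}h_x\sigma_x\Big)\,.
\end{equation}
The monomer--dimer partition function is the following sum over matchings
$M\subset E_\Lambda$:
\begin{equation}\label{def:md}
Z_\Lambda(\hh):=\sum_{M}\ \prod_{x\in\Lambda\text{ not covered by }M}h_x\,.
\end{equation}
By the theorems of Lee and Yang~\cite{LY} and of Heilmann and Lieb~\cite{HL},
neither function vanishes on $\C_+^\Lambda$. In both cases we put
$\partial_x:=\partial/\partial h_x$ and
$m_{x,\Lambda}:=\partial_xZ_\Lambda/Z_\Lambda$. These functions have
non-negative real part on $\C_+^\Lambda$; see Section~\ref{sec:proofs}.

Let all $h_x$ equal $h\in\C_+$. Along any exhaustion $\Lambda\uparrow V$, the
function $m_{x,\Lambda}(h)$ converges to a limit $m(h)$ which depends neither
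on $x$ nor on the exhaustion. For the Ising model this follows from Griffiths'
inequalities when $h>0$, and then from Vitali's theorem. For the monomer--dimer
model it follows from Godsil's path tree formula~\cite{G,ACH}, which gives
convergence on every graph of bounded degree. We write $m_\beta$ and $m_\md$
when the models have to be distinguished. The \emph{Lee--Yang measure} $\mu$ is
the probability measure in the respective Herglotz representation
\begin{equation}\label{def:mu}
m_\beta(h)=\int_{\R/\pi\Z}\coth(h-i\lambda)\,d\mu(\lambda)\,,\qquad
m_\md(h)=\int_\R\frac{d\mu(\lambda)}{h-i\lambda}\,.
\end{equation}
In the second case it is also called the matching measure. On $\Z^d$ we have
\begin{equation}\label{eq:average}
m(h)=\lim_{\Lambda}\frac1{|\Lambda|}\,\frac{d}{dh}\log Z_\Lambda(h,\dots,h)
\end{equation}
along cubes, and $\mu$ is the limiting distribution of the zeros $h=i\lambda$.

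For the Ising chain with coupling $K\in[0,\infty]$, the magnetization is
$(1+\gamma/\sinh^2h)^{-1/2}$ with $\gamma=e^{-4K}$. It is conjectured in
\cite[Section V]{Conj} that the free energy of the Ising model on $\Z^2$ is a
superposition, with a positive measure $W_\beta$, of the free energies of chains
in the same field. After differentiation in $h$ this reads
\begin{equation}\label{eq:conj}
m_\beta(h)=\int_{[0,1]}\Big(1+\frac{\gamma}{\sinh^2h}\Big)^{-1/2}
dW_\beta(\gamma)\,,\qquad h>0\,.
\end{equation}
Every chain with $K>0$ has an explicit density of zeros, so \eqref{eq:conj}
would lead to a formula for the density of zeros on $\Z^2$. Our first result is
that the conjecture is false.

\begin{theorem}\label{thm:chains}
Let $G=\Z^2$. There is $\beta_0>0$ such that for $0<\beta<\beta_0$ no finite
positive measure $W_\beta$ satisfies \eqref{eq:conj}.
\end{theorem}

Our second result gives regularity of $\mu$ without any such representation.
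Let $\kappa:=2(e^{4\beta}-1)^{-1/2}$ for the Ising model and $\kappa:=1$ for the
monomer--dimer model, and define
\begin{equation}\label{def:R}
R(\eta):=\sup\{r\ge0:\ r\,v(r/\kappa)\le1/\eta\}\,,\qquad\eta>0\,.
\end{equation}

\begin{theorem}\label{thm:holder}
In both models, for all $\lambda\in\R$ and $0<\eta\le1$,
$$
\mu([\lambda-\eta,\lambda+\eta])\le
\eta\,\Big(4+6\int_{\eta/2}^{1/2}R(s)\,\frac{ds}{s}\Big)\,.
$$
In particular, if $v(r)\ge c\,r^d$ for some $c,d>0$ and all $r$, then
$\mu(I)\le C\,|I|^{d/(d+1)}$ for every interval $I$, where $C$ depends only on
$c$, $d$ and $\kappa$.
\end{theorem}

\vspace{0.5cm}
\noindent
{\bf Remarks:} Lee and Yang~\cite{LY} computed $\mu$ for the chain. Describing
it on $\Z^d$ for $d\ge2$ is an old problem; see the introduction of Chio, He,
Ji, and Roeder~\cite{CHJR}, who treat the Cayley tree. Biskup, Borgs, Chayes,
Kleinwaks, and Koteck\'y~\cite{BBCKK} located the zeros on $\Z^d$ at very low
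temperature. Bleher, Lyubich, and Roeder~\cite{BLR} analyzed the diamond
hierarchical lattice. For matchings, Ab\'ert, Csikv\'ari, and Hubai~\cite{ACH}
proved that the measure of $\Z^d$ has no atoms, and Csikv\'ari~\cite{Cs} bounded
the mass near the origin on transitive bipartite graphs. We do not prove that
$\mu$ is absolutely continuous. Also, our $\beta_0$ is not explicit, and
Theorem~\ref{thm:chains} makes no claim about lower temperatures.

\vspace{0.5cm}
\noindent
{\bf Example.} On $\Z^d$, Theorem~\ref{thm:holder} gives the H\"older exponent
$d/(d+1)$. Hence $\mu$ vanishes on every set of Hausdorff dimension less than
$d/(d+1)$. For $d=1$ the exponent $1/2$ is optimal, because the density has an
inverse square root singularity at the edge of its support. In general, if the
mass within distance $\eta$ of the edge is $\eta^{1+\sigma+o(1)}$, then the
Yang--Lee edge exponent $\sigma$ of Fisher~\cite{F} satisfies
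$$
\sigma\ge-\frac1{d+1}\,.
$$
For $d=2$ the value predicted by Cardy~\cite{Ca} is $-1/6$. On a graph of
superpolynomial growth, $\mu$ is H\"older continuous with every exponent less
than one. If $v(r)\ge c\exp(c\,r^\alpha)$ with $c,\alpha>0$, then
$\mu(I)\le C|I|\log^{1+1/\alpha}(1/|I|)$ for $|I|\le1/2$.

\vspace{0.5cm}
\noindent
{\bf Remarks:} The obstruction to \eqref{eq:conj} lies on the line
$\im h=\pi/2$, where the Ising model turns into the monomer--dimer model as
$\beta\to0$. This limit is classical; see Kurtze and Fisher~\cite{KF}. We
combine it with the absence of long-range order for monomers in the plane, a
phenomenon that goes back to Fisher and Stephenson~\cite{FS}; see also Taggi and
Wu~\cite{TW}. The formula of \cite{LY} for the magnetization at $h=i\pi/2$,
which McCoy and Wu~\cite{MW} derived from the two-point function, points to the
same conclusion. It is of order $\beta^{-1/4}$, whereas \eqref{eq:conj} would
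force at least the order $\beta^{-1/2}$. We do not use this formula, so we need
not identify it with the boundary value of $m_\beta$.

\section{Proofs of Theorems \ref{thm:chains} and \ref{thm:holder}}
\label{sec:proofs}

We use the theorems of Lee--Yang and Heilmann--Lieb in the following form. Let
$Z$ be the partition function of either model on any finite graph, and let
$x\neq y$ be vertices. If all $h_z$ lie in $\C_+$, then
\begin{equation}\label{eq:stable}
(1+a\,\partial_x)(1+b\,\partial_y)\,Z(\hh)\neq0\,,\qquad\re a\ge0\,,\ \re b\ge0\,.
\end{equation}
In the monomer--dimer model, $1+a\,\partial_x$ replaces $h_x$ by $h_x+a$. In the
Ising model it inserts the factor $1+a\sigma_x$. Up to a non-zero constant, this
multiplies the fugacity $e^{-2h_x}$ by $(1-a)/(1+a)$, so the fugacity stays in
the open unit disc. Taking $b=0$, we see that $1+a\,m_{x,\Lambda}\neq0$ whenever
$\re a\ge0$. Hence $\re m_{x,\Lambda}\ge0$. For the limit, \eqref{def:mu} gives
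$\re m>0$.

The planar input for Theorem~\ref{thm:chains} is the next statement, which is
proved in Appendix~A.

\begin{theorem}\label{thm:dimers}
On $\Z^2$ we have $\lim_{s\downarrow0}m_\md(s)=0$.
\end{theorem}

\vspace{0.5cm}
\noindent
{\it Proof of Theorem \ref{thm:chains}.}

\noindent
\underline{Step 1:} If \eqref{eq:conj} holds, then
$\epsilon\mapsto m_\beta(\epsilon+i\pi/2)$ is real and non-increasing on
$(0,\infty)$.

\vspace{0.5cm}

For $h\in\C_+$ we have $\sinh^2h\notin[-1,0]$. Therefore
$1+\gamma/\sinh^2h\notin(-\infty,0]$ for all $\gamma\in[0,1]$. With the principal
branch of the square root, the integrand in \eqref{eq:conj} is continuous on
$[0,1]\times\C_+$ and analytic in $h$. So \eqref{eq:conj} extends to $\C_+$, and
$$
m_\beta(\epsilon+i\pi/2)=\int_{[0,1]}
\Big(1-\frac{\gamma}{\cosh^2\epsilon}\Big)^{-1/2}dW_\beta(\gamma)\,.
$$
The integrand is non-increasing in $\epsilon$.

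\vspace{0.5cm}
\noindent
\underline{Step 2:} Let $\tau:=\tanh\beta$. For every $s\in\C_+$,
$$
\lim_{\beta\downarrow0}\sqrt\tau\;m_\beta(\sqrt\tau\,s+i\pi/2)=m_\md(s)\,.
$$

\vspace{0.5cm}

For $F\subset E_\Lambda$, let $2n(F)$ be the number of vertices of odd degree in
$F$. Then $n(F)\le|F|$, with equality exactly when $F$ is a matching. Consider
the polynomial
$$
\Xi_\Lambda(\tau,w):=\sum_{F\subset E_\Lambda}\tau^{|F|-n(F)}\,w^{n(F)}\,.
$$
We insert into \eqref{def:ising} the identities
$$
e^{\beta\sigma_x\sigma_y}=(1+\tau\sigma_x\sigma_y)\cosh\beta\,,\qquad
e^{(\epsilon+i\pi/2)\sigma_x}=i\,(1+\sigma_x\coth\epsilon)\sinh\epsilon\,.
$$
Up to a factor independent of $\epsilon$, the Ising partition function at the
field $\epsilon+i\pi/2$ is then
$(\sinh\epsilon)^{|\Lambda|}\,\Xi_\Lambda(\tau,\tau\coth^2\epsilon)$. The
monomer--dimer partition function at $s$ is
$s^{|\Lambda|}\,\Xi_\Lambda(0,s^{-2})$.

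The weight of $F$ factorizes over its connected components. For complex $\tau,w$
with $|\tau|,|w|<\delta$, its modulus is at most $\delta^{|F|}$. The number of
connected sets of $k$ edges through a given vertex grows at most exponentially
in $k$. Hence the Koteck\'y--Preiss criterion~\cite{KP} applies for small
$\delta$. It shows that $\Xi_\Lambda$ has no zeros in this bidisc, and that
$|\Lambda|^{-1}\log\Xi_\Lambda$ is bounded there uniformly in $\Lambda$. By
Montel's theorem these functions converge, along a sequence of squares, to an
analytic function $f(\tau,w)$. From \eqref{eq:average} we obtain
\begin{align*}
m_\beta(\epsilon+i\pi/2)&=\coth\epsilon
-\frac{2\tau\coth\epsilon}{\sinh^2\epsilon}\;
\partial_wf(\tau,\tau\coth^2\epsilon)\,,\\
m_\md(s)&=\frac1s-\frac2{s^3}\;\partial_wf(0,s^{-2})\,,
\end{align*}
whenever the arguments of $f$ lie in the bidisc. Putting $\epsilon=\sqrt\tau\,s$
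proves the claim for real $s>\delta^{-1/2}$. The functions
$s\mapsto\sqrt\tau\,m_\beta(\sqrt\tau\,s+i\pi/2)$ have positive real part on
$\C_+$. Since they converge at one point, they are locally bounded as
$\beta\downarrow0$. Vitali's theorem gives the claim for all $s\in\C_+$.

\vspace{0.5cm}
\noindent
\underline{Step 3:} The monotonicity in Step 1 fails for all small $\beta$.

\vspace{0.5cm}

We have $m_\md(1)>0$. By Theorem~\ref{thm:dimers} there is $s\in(0,1)$ with
$m_\md(s)<m_\md(1)$. By Step 2 there is $\beta_0>0$ such that
$$
\re m_\beta(\sqrt\tau\,s+i\pi/2)<\re m_\beta(\sqrt\tau+i\pi/2)\,,
\qquad0<\beta<\beta_0\,.
$$
In view of Step 1, this rules out \eqref{eq:conj}. \qed

\vspace{0.5cm}

Theorem~\ref{thm:holder} amounts to a bound on $\re m$, which is the Poisson
integral of $\mu$. We deduce it from the following bound on the conjugate
function.

\begin{theorem}\label{thm:key}
In both models, for every $h\in\C_+$,
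\begin{equation}\label{eq:key}
\sum_{x\in V}\big(2\,|\im m(h)|-\kappa\,|x|\big)_+\le\frac1{\re h}\,.
\end{equation}
\end{theorem}

\begin{proof}
We fix $h$, write $m=m(h)$, and evaluate all functions at the constant field
$h$. Let
$$
c_\Lambda(x):=\frac{\partial_o\partial_xZ_\Lambda}{Z_\Lambda}
=m_{o,\Lambda}\,m_{x,\Lambda}+\partial_xm_{o,\Lambda}\,.
$$
Lemma~\ref{lem:ineq}(a) in Appendix~B, applied to $m_{o,\Lambda}$, gives
$$
\sum_{x\in\Lambda}|c_\Lambda(x)-m_{o,\Lambda}\,m_{x,\Lambda}|
\le\frac{\re m_{o,\Lambda}}{\re h}\,.
$$
In particular $c_\Lambda(x)$ stays bounded for each $x$ as $\Lambda\uparrow V$.
We choose an exhaustion along which $c_\Lambda(x)$ has a limit $c(x)$ for every
$x$. By Fatou's lemma,
\begin{equation}\label{eq:ward}
\sum_{x\in V}|c(x)-m^2|\le\frac{\re m}{\re h}\,.
\end{equation}
Now define
\begin{equation}\label{def:A}
A(x):=\frac{\im c(x)}{\re m}\,.
\end{equation}
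We have $c(o)=1$ in the Ising model and $c(o)=0$ in the monomer--dimer model, so
$A(o)=0$. Lemma~\ref{lem:lip} below then gives $|A(x)|\le\kappa|x|$. Since
$\im(m^2)=2\re m\,\im m$, it follows that
$$
|c(x)-m^2|\ge\re m\;|A(x)-2\im m|\ge\re m\;\big(2\,|\im m|-\kappa|x|\big)_+\,.
$$
Inserting this into \eqref{eq:ward} and dividing by $\re m$ proves
\eqref{eq:key}.
\end{proof}

The next lemma exploits that \eqref{eq:stable} remains true when one edge is
deleted.

\begin{lemma}\label{lem:lip}
The function \eqref{def:A} satisfies $|A(x)-A(y)|\le\kappa$ for every edge $xy$.
\end{lemma}

\begin{proof}
Let $\Lambda$ contain $o$, $x$ and $y$; the case $o\in\{x,y\}$ is allowed. For
real $\zeta\neq0$ put
$$
U(\hh):=\frac{(\zeta-i\partial_o)Z_\Lambda(\hh)}{Z_\Lambda(h,\dots,h)}\,.
$$
This function is a non-zero constant multiple of $Z_\Lambda$ with $h_o$ shifted
by an imaginary number. For the monomer--dimer model the shift is $-i/\zeta$.
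For the Ising model we use that
$\zeta-i\sigma_o=\sqrt{1+\zeta^2}\,e^{i\varphi\sigma_o}$ for some real $\varphi$.
Let $u_0,u_1,u_2,u_3$ be the values of $U$, $\partial_xU$, $\partial_yU$,
$\partial_x\partial_yU$ at the constant field $h$. Along our exhaustion,
$$
u_0\to\zeta-im\,,\qquad u_1\to\zeta m-ic(x)\,,\qquad u_2\to\zeta m-ic(y)\,,
$$
and therefore
\begin{equation}\label{eq:limits}
\frac{\im u_0}{\re m}\to-1\,,\qquad
\frac{\re u_1}{\re m}\to\zeta+A(x)\,,\qquad
\frac{\re u_2}{\re m}\to\zeta+A(y)\,.
\end{equation}
We will eliminate $u_3$ before passing to the limit.

In the monomer--dimer model, deleting the edge $xy$ amounts to applying
$1-\partial_x\partial_y$, and $\partial_x^2U=\partial_y^2U=0$. By
\eqref{eq:stable} for the graph without this edge, the polynomial
$$
(u_0-u_3)+u_1\,a+u_2\,b+u_3\,ab
$$
has no zero with $\re a,\re b\ge0$. Lemma~\ref{lem:ineq}(b) yields
$$
\re u_1\,\re u_2\ge-(\im u_0-\im u_3)\,\im u_3\ge-\tfrac14(\im u_0)^2\,.
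$$
By \eqref{eq:limits} we get $(\zeta+A(x))(\zeta+A(y))\ge-1/4$. By continuity this
holds for all real $\zeta$. The choice $\zeta=-(A(x)+A(y))/2$ gives
$|A(x)-A(y)|\le1$.

In the Ising model, deleting the edge amounts, up to a constant factor, to
applying $1-\tau\,\partial_x\partial_y$ with $\tau=\tanh\beta$. Now
$\partial_x^2U=\partial_y^2U=U$, so the polynomial in \eqref{eq:stable} is
proportional to
$$
(u_0-\tau u_3)+(u_1-\tau u_2)\,a+(u_2-\tau u_1)\,b+(u_3-\tau u_0)\,ab\,.
$$
Lemma~\ref{lem:ineq}(b) yields
\begin{align*}
\re(u_1-\tau u_2)\,\re(u_2-\tau u_1)
&\ge-\frac1\tau\,\im(u_0-\tau u_3)\,\im(\tau u_3-\tau^2u_0)\\
&\ge-\frac{(1-\tau^2)^2}{4\tau}\,(\im u_0)^2\,,
\end{align*}
where we used $pq\le(p+q)^2/4$. We pass to the limit and choose $\zeta$ as
before. The result is
$$
\frac{(1+\tau)^2}{4}\,\big(A(x)-A(y)\big)^2\le\frac{(1-\tau^2)^2}{4\tau}\,.
$$
Hence $|A(x)-A(y)|\le(1-\tau)/\sqrt\tau=2(e^{4\beta}-1)^{-1/2}$.
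\end{proof}

\vspace{0.5cm}
\noindent
{\it Proof of Theorem \ref{thm:holder}.}
Let $r=|\im m(h)|$. Each vertex with $|x|\le r/\kappa$ contributes at least $r$
to the sum in \eqref{eq:key}. Thus $r\,v(r/\kappa)\le1/\re h$, and so
$$
|\im m(h)|\le R(\re h)\,,\qquad h\in\C_+\,.
$$
Since $R$ is non-increasing, $|\im m|\le R(s/2)$ on the disc of radius $s/2$
around $s+i\lambda$. If a harmonic function is bounded by $B$ on a disc of
radius $\varrho$, its gradient at the center has length at most
$4B/(\pi\varrho)$. Consequently $|m'(s+i\lambda)|\le3R(s/2)/s$. By \eqref{def:mu}
we have $|m(1+i\lambda)|\le2$. Integration from $s=\eta$ to $s=1$ gives
$$
\re m(\eta+i\lambda)\le2+3\int_{\eta/2}^{1/2}R(s)\,\frac{ds}s\,.
$$
For $|t|\le\eta$ we have
$$
\re\coth(\eta+it)=\sum_{k\in\Z}\frac{\eta}{\eta^2+(t+k\pi)^2}
\ge\re\frac1{\eta+it}\ge\frac1{2\eta}\,.
$$
So in both models
$\mu([\lambda-\eta,\lambda+\eta])\le2\eta\,\re m(\eta+i\lambda)$, which proves
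the first assertion. If $v(r)\ge c\,r^d$, then
$R(s)\le(\kappa^d/(cs))^{1/(d+1)}$, and the second assertion follows. \qed

\section*{Appendix A: Proof of Theorem \ref{thm:dimers}}

We need three known facts about perfect matchings of the square lattice. Part
(a) is due to Kasteleyn~\cite{K} and part (b) to Burton and Pemantle~\cite{BP}.
For part (c) see Sheffield~\cite{S} and Kenyon, Okounkov, and
Sheffield~\cite[Section 4]{KOS}. In their terminology, $\PP_0$ is the ergodic
Gibbs measure of slope zero.

\begin{theorem}\label{thm:known}
There is a number $H_0$ with the following properties.
\begin{itemize}
\item[(a)] A square $\Lambda\subset\Z^2$ of even side length has
$\exp((H_0+o(1))|\Lambda|)$ perfect matchings.
\item[(b)] Every translation invariant probability measure on perfect matchings
of $\Z^2$ has entropy at most $H_0$ per vertex. Exactly one of them, $\PP_0$,
attains this value.
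\item[(c)] The union of two independent samples of $\PP_0$ almost surely has no
infinite component.
\end{itemize}
\end{theorem}

For $s>0$, let $\PP_{\Lambda,s}$ be the probability measure on matchings defined
by \eqref{def:md} with all $h_x=s$. If $M_0\subset E_\Lambda$ is a matching with
vertex set $S$, then
\begin{equation}\label{eq:cylinder}
\PP_{\Lambda,s}(M_0\subset M)=Z_{\Lambda\setminus S}/Z_\Lambda\,.
\end{equation}
The right-hand side is a product of $|S|$ single-vertex ratios for subgraphs of
$\Z^2$. Each of them converges as $\Lambda\uparrow\Z^2$, with a limit independent
of the exhaustion. Hence $\PP_{\Lambda,s}$ converges weakly to a translation
invariant measure $\PP_s$.

\vspace{0.5cm}
\noindent
{\it Proof of Theorem \ref{thm:dimers}.}
Fix an edge $e=xy$. A self-avoiding path $\omega$ from $x$ to $y$ has an odd
number of edges. If $\omega\neq e$, then $\omega$ and $e$ form an even cycle. Let
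$M_\omega'\ni e$ and $M_\omega''$ be the two perfect matchings of this cycle. If
$\omega=e$, let $M_\omega'=M_\omega''=\{e\}$. For a probability measure $\PP$ on
matchings we define
$$
D(\PP):=\PP(e\in M)-\sum_\omega\PP(M_\omega'\subset M)\,\PP(M_\omega''\subset M)\,.
$$
The terms of the sum are non-negative and weakly continuous, so $D$ is upper
semicontinuous.

\vspace{0.5cm}
\noindent
\underline{Step 1:} $m_\md(s)^2\le D(\PP_s)\le1$.

\vspace{0.5cm}

For adjacent vertices of a bipartite graph, the path identity of Heilmann and
Lieb~\cite{HL} reads
$$
Z_\Lambda\,Z_{\Lambda\setminus\{x,y\}}
-Z_{\Lambda\setminus\{x\}}\,Z_{\Lambda\setminus\{y\}}
=\sum_\omega Z_{\Lambda\setminus\omega}^2\,.
$$
Here the sum runs over the self-avoiding paths from $x$ to $y$ in $\Lambda$, and
$\Lambda\setminus\omega$ is obtained by removing the vertices of $\omega$. We
divide by $Z_\Lambda^2$ and use \eqref{eq:cylinder}. This gives
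$m_{x,\Lambda}\,m_{y,\Lambda}=D(\PP_{\Lambda,s})$. Step 1 follows from upper
semicontinuity.

\vspace{0.5cm}
\noindent
\underline{Step 2:} $\PP_s$ converges weakly to $\PP_0$ as $s\downarrow0$.

\vspace{0.5cm}

Let $\PP$ be a limit point. It is translation invariant. Under $\PP_s$, a vertex
is uncovered with probability $s\,m_\md(s)$, which is at most $s$ by Step 1. So
$\PP$ is supported on perfect matchings.

Let $s\le1$ and let $\Lambda$ be a square of even side length. Every matching has
$\PP_{\Lambda,s}$-probability at most $1/Z_\Lambda$, and $Z_\Lambda$ is at least
the number of perfect matchings. By Theorem~\ref{thm:known}(a), the Shannon
entropy of $\PP_{\Lambda,s}$ is at least $(H_0+o(1))|\Lambda|$.

We encode a matching by recording at each vertex its partner, if it has one. Fix
a square $B$ of even side length, and let $\Lambda$ run through larger and larger
squares tiled by translates of $B$. On all tiles far from the boundary, the
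marginal of $\PP_{\Lambda,s}$ is close to that of $\PP_s$. By subadditivity of
entropy, the marginal of $\PP_s$ on $B$ has entropy at least $H_0|B|$. This bound
passes to $\PP$. As $B$ is arbitrary, Theorem~\ref{thm:known}(b) shows that
$\PP=\PP_0$.

\vspace{0.5cm}
\noindent
\underline{Step 3:} $D(\PP_0)=0$.

\vspace{0.5cm}

Let $M_1,M_2$ be independent samples of $\PP_0$. Each component of $M_1\cup M_2$
is a common edge, an alternating cycle, or an infinite path. The events
$\{M_\omega'\subset M_1,\ M_\omega''\subset M_2\}$ are disjoint. Their union is
the event that $e\in M_1$ and the component of $e$ is finite. Thus $D(\PP_0)$ is
the probability that $e\in M_1$ and this component is infinite. It vanishes by
Theorem~\ref{thm:known}(c).

\vspace{0.5cm}
\noindent
The three steps and upper semicontinuity give
$\limsup_{s\downarrow0}m_\md(s)^2\le D(\PP_0)=0$. \qed

\section*{Appendix B: Two inequalities on the half-plane}

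Part (a) of the following lemma is the Schwarz--Pick lemma in several variables;
see Knese~\cite{Kn}. Part (b) combines the multivariate Hermite--Biehler theorem
with the Rayleigh inequality for real stable polynomials; see
Br\"and\'en~\cite{Br} and the survey by Wagner~\cite{W}. We include the short
proofs.

\begin{lemma}\label{lem:ineq}\
\begin{itemize}
\item[(a)] If $F$ is holomorphic on $\C_+^\Lambda$ and $\re F\ge0$, then
$$
\sum_{x\in\Lambda}(\re h_x)\,|\partial_xF(\hh)|\le\re F(\hh)\,.
$$
\item[(b)] If $q(a,b)=q_0+q_1a+q_2b+q_3ab$ has no zero with $\re a,\re b\ge0$,
then
$$
\re q_1\,\re q_2+\im q_0\,\im q_3\ge0\,.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a). Choose numbers $\theta_x$ of modulus one with
$\theta_x\,\partial_xF(\hh)=|\partial_xF(\hh)|$. The functions
$$
w\mapsto h_x+2(\re h_x)\,\frac{\theta_xw}{1-\theta_xw}
$$
map the unit disc into $\C_+$. Substituting them into $F$ gives a holomorphic
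function $\phi$ on the disc with $\re\phi\ge0$. The claim is Carath\'eodory's
inequality $|\phi'(0)|\le2\re\phi(0)$.

(b). Put $q^*(a,b):=\overline{q(-\bar a,-\bar b)}$. For $a,b\in\C_+$, the
polynomial
$$
w\mapsto q(w\re a+i\im a,\ w\re b+i\im b)
$$
has no zeros with $\re w\ge0$. Its modulus at $w=-1$ is therefore at most its
modulus at $w=1$. In other words, $|q^*|\le|q|$ on $\C_+^2$. Hence $q-tq^*$ has
no zeros in $\C_+^2$ for $0<t<1$. By Hurwitz's theorem, the polynomial
$$
\tfrac12(q-q^*)=i\im q_0+(\re q_1)\,a+(\re q_2)\,b+i(\im q_3)\,ab
$$
either vanishes identically or has no zeros in $\C_+^2$.

Suppose that $\Delta:=\re q_1\,\re q_2+\im q_0\,\im q_3<0$. Then
$\re q_2+i\im q_3\neq0$, so this polynomial does not vanish identically. But it
vanishes at
$$
a=1\,,\qquad b=-\frac{\re q_1+i\im q_0}{\re q_2+i\im q_3}\,,
$$
and $\re b=-\Delta/|\re q_2+i\im q_3|^2>0$. This is a contradiction.
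\end{proof}

\end{document}
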